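\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{pro}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\gp}{\mathbb{P}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\gq}{\mathbb{Q}}
\newcommand{\gc}{\mathbb{C}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\dv}{\operatorname{div}}

\title{The Painlev\'e problem for plane foliations of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degrees $d$ for which the genus of an algebraically
integrable foliation of $\gp^2$ of degree $d$ is bounded in terms of
the analytic types of its singularities. Lins Neto proved that there
is no bound if $d\geq 5$. We show that there is none for $d=3,4$, and
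that there is one for $d=2$, with no restriction on the singularities.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cf$ be a foliation of the complex projective plane with a
rational first integral. Poincar\'e \cite{poi} tried to bound the
degree of its general invariant curve from the degree of $\cf$ and the
local data at the singular points. Painlev\'e \cite{pai} asked how to
recognize the geometric genus of that curve, which we shall call the
{\it genus} of $\cf$. We shall deal with the version of Painlev\'e's
question studied in \cite{ln}:

\begin{prob}\label{prob1}
Fix an integer $d$. Is the genus of an algebraically integrable
foliation of $\gp^2$ of degree $d$ bounded in terms of the analytic
types of its singularities?
\end{prob}

The answer is affirmative for $d\leq 1$, where the genus is zero. For
each $d\geq 2$, Lins Neto \cite{ln} constructed a family of foliations
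of degree $d$, with non-degenerate singularities of fixed analytic
type, whose members have first integrals of arbitrarily large degree.
This answers Poincar\'e's question negatively in all these degrees.
When $d\geq 5$ the genus is also unbounded in his families. In degrees
$2$, $3$ and $4$, however, their integrable members have genus one
(see \cite{gmmp} for a recent study). To our knowledge, Problem
\ref{prob1} has remained open in these three cases.

There are positive results on several neighboring questions. The
degree of the first integral can be bounded when there is only one
dicritical divisor \cite{gm}. It can also be bounded in terms of $d$
and the genus for non-isotrivial fibrations of genus at least two
\cite{ps} (see also \cite{per}). The recent preprint \cite{dec} gives
an algorithm which decides whether a given foliation over
$\overline{\gq}$ has a rational first integral, and computes its genus.

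Here we solve the three remaining cases of Problem \ref{prob1}; the
results are in Section \ref{s4}. Theorem \ref{t1} shows that, in
degree $2$, the singularities bound even the degree of the first
integral, unless the general invariant curves are elliptic. No
non-degeneracy is assumed, and the exception is unavoidable by
\cite{ln}. Theorem \ref{t2} gives explicit pencils of foliations of
degrees $3$ and $4$, with non-degenerate singularities of fixed
analytic type, in which the genus is unbounded. Hence Problem
\ref{prob1} has an affirmative answer exactly when $d\leq 2$.

Section \ref{s3} prepares the proof of Theorem \ref{t1}. There we show
that a first integral of very large degree forces the existence of two
independent closed $1$-forms on a cyclic cover of the plane. In degree
$2$, their exterior product cannot vanish along a general leaf, and
this determines the genus. Section \ref{s2} fixes notation and
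isolates the only local invariant that we need.

\section{Algebraically integrable foliations and their height}\label{s2}

We refer to \cite{bru} for the basic theory. Let $\cf$ be a foliation
of $\gp^2$ of degree $d\geq 1$, defined by a homogeneous $1$-form
$\Omega$ with coprime coefficients, and assume that it has a rational
first integral. Let $\pi:X\to\gp^2$ be the minimal sequence of point
blow-ups after which all the singularities are reduced \cite{sei}, and
let $H$ be the pull-back of a line. The first integral induces a
morphism $f:X\to\gp^1$, which we take with connected fibers. At a
regular point of the transformed foliation, $f$ has the local form
$u^a$. At a singular point it has the form $u^av^b$, with $a,b\geq 1$,
and the characteristic numbers are $-a/b$ and $-b/a$. Thus the
singular points are the nodes of the supports of the fibers.

Write the fiber over $b\in\gp^1$ as $F_b=\sum m_GG$, with $G$
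irreducible, and set
$$m=H\cdot F_b,\qquad d_G=H\cdot G,\qquad
\mu_b=\gcd\{m_G\mid G\subseteq F_b\}.$$
The integer $m$ is the {\it degree of the first integral}. If $d_G>0$
we identify $G$ with its image in $\gp^2$, and $g_G$ denotes an
equation of this image. Writing $f=P_1/P_0$, with $P_0,P_1$ forms of
degree $m$, one has Darboux's formula
\begin{equation}\label{darboux}
P_0\,dP_1-P_1\,dP_0=\Omega\prod g_G^{m_G-1}
\end{equation}
up to a constant. Comparing degrees,
\begin{equation}\label{degrees}
d+2=2m-\sum_G(m_G-1)d_G .
\end{equation}

\begin{de}
The {\it height} of $\cf$ is the least positive integer $h$ such that
$\pi$ consists of at most $h$ blow-ups and all the characteristic
numbers on $X$ have the form $-a/b$ with $1\leq a,b\leq h$.
\end{de}

The height is determined by the analytic types of the singularities of
$\cf$. (It is unrelated to the invariant with the same name in
\cite{per}.) We shall say that a fiber of $f$ is {\it special} if it
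is reducible or non-reduced.

\begin{lem}\label{l1}
Assume that $\cf$ has height at most $h$ and set $s=d^2+d+1+h$. Then
the supports of the fibers have at most $s$ nodes altogether. There
are at most $s+3$ special fibers, each with at most $s+1$ components,
and $m_G\leq h^s\mu_b$ for every $G\subseteq F_b$.
\end{lem}

\begin{proof}
Let $E_1^*,\ldots,E_r^*$ be the total transforms of the exceptional
divisors. The normal and canonical classes of the foliation on $X$ are
$N=(d+2)H-\sum l_iE_i^*$ and $K=(d-1)H-\sum(l_i-1)E_i^*$ for some
integers $l_i$. The number of its singular points is
$$c_2(X)+K\cdot N=d^2+d+1+r-\sum l_i(l_i-1)\leq s.$$
Since the fibers are connected, at most $s$ of them are reducible and
none has more than $s+1$ components. An irreducible multiple fiber
contributes at least $m/2$ to the sum in (\ref{degrees}), so there are
at most three of these.

Finally, fix $G\subseteq F_b$ and a spanning tree of the dual graph of
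$F_b$, rooted at $G$. Along each edge the multiplicity is multiplied
by a fraction with denominator at most $h$. If $c\leq h^s$ is the
product of these denominators, then $m_G$ divides $c\,m_{G'}$ for all
$G'\subseteq F_b$. Hence it divides $c\mu_b$.
\end{proof}

\section{Sequences of first integrals of unbounded degree}\label{s3}

We start by showing that a fiber with bounded multiplicities cannot
have two components of large degree. The proof is an instance of the
positivity of N\'eron--Tate heights. It is in the spirit of the
inequalities of Zhang \cite{zh} and Moriwaki \cite{mo}, which limit
the nodes that separate a fiber into two parts of large genus.

\begin{lem}\label{l2}
Every component $G$ of a fiber of $f$ satisfies
$$d_G\,(m-m_Gd_G)^2\leq d\,m^2\,m_G\,(-G^2).$$
In particular, with the notation of Lemma \ref{l1}, if
$G\subseteq F_b$ and $m_Gd_G\leq m/2$, then $d_G\leq 4dsh^s\mu_b$.
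\end{lem}

\begin{proof}
We can assume that $d_G>0$. Let $L\subseteq X$ be a general line and
let $Z$ be the normalization of $X\times_{\gp^1}L$. It is an
irreducible surface with a finite morphism $\nu:Z\to X$ of degree $m$,
a fibration $Z\to L$ and a tautological section $\Sigma$.

Near a point of $L$, take coordinates $(u,v)$ on $X$ in which $f$ is
$u^a$, and a parametrization $(u(t),v(t))$ of $L$. The fiber product
is the union of the smooth sheets $u=\xi u(t)$, $\xi^a=1$, which are
separated in $Z$. The section lies on the sheet $\xi=1$. This sheet
has coordinates $(t,v)$, and $\Sigma$ is given by $v=v(t)$. So $Z$ is
smooth along $\Sigma$, and the normal bundle of $\Sigma$ is the
restriction to $L$ of the tangent bundle $\co(1-d)$ of $\cf$.
Therefore $\Sigma^2=1-d$. The Cartier divisor $\Xi=m\Sigma-\nu^*H$ has
degree zero on the fibers of $Z\to L$, and
$$-\Xi^2=(d-1)m^2+2m-m\leq d\,m^2.$$

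For each of the $d_G$ points $y\in L\cap G$, let $G_y$ be the part of
$\nu^*G$ contained in the fiber over $y$. It is a Cartier divisor, and
$\Sigma\cdot G_y=1$ because $L$ is transversal to $G$. The map $f|_L$
has ramification index $m_G$ at $y$, so $\nu_*G_y=m_GG$. By the
projection formula, $\Gamma=\sum_yG_y$ satisfies
$$\Gamma^2=d_G\,m_G\,G^2,\qquad \Xi\cdot\Gamma=d_G\,(m-m_Gd_G).$$
By the Hodge index theorem, the intersection form is negative
semidefinite on the divisors orthogonal to a fiber. Hence
$(\Xi\cdot\Gamma)^2\leq\Xi^2\,\Gamma^2$, which gives the first
assertion. The second one follows because
$$m_G(-G^2)=\sum_{G'\subseteq F_b,\ G'\neq G}m_{G'}\,G\cdot G'\leq
sh^s\mu_b.\qedhere$$
\end{proof}

\begin{de}
An {\it unbounded sequence} is a sequence of algebraically integrable
foliations of $\gp^2$, of the same degree $d$ and of bounded height,
along which $m$ tends to infinity.
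\end{de}

We shall omit the index of the sequence, and {\it constant} will mean
independent of it.

\begin{pro}\label{p1}
After replacing an unbounded sequence by a subsequence, one can attach
to each $b\in\gp^1$ a value $n_b\in\{1,2,\ldots,\infty\}$ with the
following properties. For $G\subseteq F_b$ set $\theta_G=m_G/n_b$, and
let $\Delta$ be the set of those $G$ with $d_G>0$ and $\theta_G\neq1$.
\begin{itemize}
\item[(a)] The set $\Delta$ is finite. Its cardinality and the numbers
$d_G,\theta_G$ for $G\in\Delta$ are constant, and
\begin{equation}\label{weights}
\sum_{G\in\Delta}(1-\theta_G)\,d_G=d+2.
\end{equation}
\item[(b)] The list of the values $n_b\neq 1$ is constant, and it is
one of
$$(2,2,\infty),\quad(2,2,2,2),\quad(3,3,3),\quad(2,4,4),\quad(2,3,6).$$
\item[(c)] If $n_b=\infty$, then $\mu_b$ tends to infinity.
\end{itemize}
\end{pro}

\begin{proof}
By Lemma \ref{l1}, we can pass to a subsequence in which the special
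fibers and their components are labeled by fixed finite sets, and each
of the integers $\mu_b$, $m_G$, $d_G$ attached to them is constant or
tends to infinity. Put $n_b=1$ for the non-special fibers, and
$r_b=\sum_{G\subseteq F_b}d_G$.

Suppose that $F_b$ is special and $\mu_b$ is constant. Then its
multiplicities are constant, so some component has degree tending to
infinity. By Lemma \ref{l2}, any such component eventually satisfies
$m_Gd_G>m/2$, and so it is unique. Let $n_b$ be its multiplicity. Then
$r_b-m/n_b=\sum_{G\subseteq F_b}(1-\theta_G)d_G$ is constant. If
instead $\mu_b$ tends to infinity, put $n_b=\infty$. In this case
$r_b\leq m/\mu_b=o(m)$.

Now (\ref{degrees}) reads
$$d+2=m\Big(2-\sum_b\big(1-\tfrac1{n_b}\big)\Big)
+\sum_b\Big(r_b-\frac{m}{n_b}\Big).$$
The last sum is $o(m)$, so $\sum_b(1-1/n_b)=2$ and (\ref{weights})
holds. It follows that $r_b$ is bounded when $n_b=\infty$. This proves
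(a) and (c).

The solutions of $\sum(1-1/n_b)=2$ are those listed in (b) and
$(\infty,\infty)$. Suppose that $n_0=n_\infty=\infty$. The integers
$m/\mu_b=\sum(m_G/\mu_b)d_G$ are bounded for $b=0,\infty$. Hence
$\mu_0$ and $\mu_\infty$ eventually have a common factor, and $f$ is a
proper power. This contradicts the connectedness of its fibers.
\end{proof}

Fix a subsequence as in Proposition \ref{p1}. Let $n\in\{2,3,4,6\}$ be
the least common multiple of the finite values $n_b$, and set
$\zeta=e^{2\pi i/n}$. Choose a coordinate $t$ on $\gp^1$ such that the
fiber over infinity is not special. The form
$$\eta=\prod_b(t-b)^{1/n_b-1}\,dt$$
is single-valued on a cyclic cover $T\to\gp^1$ of degree $n$, whose
Galois group has a generator $\tau$ with $\tau^*\eta=\zeta\eta$. In
the case $(2,2,\infty)$, $T$ is a projective line and $\eta$ is a
multiple of $dz/z$, where $z=0,\infty$ are the points over the value
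$b$ with $n_b=\infty$. In the other cases $T$ is an elliptic curve and
$\eta$ is holomorphic. If $n\geq3$, we rescale $\eta$ so that its
lattice of periods is $\Lambda=\gz[\zeta]$.

Let $Y$ be a $\tau$-equivariant resolution of $X\times_{\gp^1}T$, let
$\psi:Y\to T$ be the projection, and put $\omega=\psi^*\eta$. The
surface $Y$ is irreducible, $\psi$ has connected fibers, and $Y\to X$
is \'etale over a neighborhood of a general fiber of $f$. By
(\ref{darboux}),
\begin{equation}\label{omega}
\omega=\Omega\prod_{G\in\Delta}g_G^{\theta_G-1}
\end{equation}
up to a constant. Denoting fractional parts by braces, $Y$ is
birational to the cyclic cover of $\gp^2$ given by
\begin{equation}\label{cover}
w^n=\prod_{G\in\Delta}g_G^{\,n\{\theta_G\}}.
\end{equation}
The number $\sum_{G\in\Delta}\{\theta_G\}d_G$ is an integer by
(\ref{weights}), and it is positive because $Y$ is irreducible.

Let $C\subseteq Y$ be the preimage of a general line, and let $D$ be
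the sum of the curves of $Y$ which dominate an element of $\Delta$.
The map $\psi|_C$ has degree $m$. By the {\it topological data} of $Y$
we mean the group $H_1(Y,\gz)$, the action of $\tau$ on it, and the
alternating forms $\int_C\beta\wedge\gamma$ and
$\int_D\beta\wedge\gamma$ on $H^1(Y,\gz)$.

\begin{lem}\label{l3}
Along the sequence, the topological data fall into finitely many
isomorphism classes.
\end{lem}

\begin{proof}
The data are unchanged by blow-ups, so they can be computed on any
equivariant resolution of (\ref{cover}). By Proposition \ref{p1}(a),
the tuples $(g_G)_{G\in\Delta}$ belong to a fixed variety. Resolve the
cover equivariantly over the generic point of one of its components.
Over a dense open subset, this spreads out to a smooth projective
family of equivariant resolutions, in which the curves $D$ form a
relative divisor. By Ehresmann's theorem the data are locally constant
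there. We conclude by Noetherian induction.
\end{proof}

\begin{pro}\label{p2}
The case $(2,2,2,2)$ does not occur. For all but finitely many members
of the sequence there is a holomorphic $1$-form $\omega'$ on $Y$ such
that
$$\tau^*\omega'=\zeta\omega'\qquad\mbox{and}\qquad
\omega\wedge\omega'\neq0.$$
If $n\geq 3$, it can be chosen with periods in $\Lambda$ and with zero
pull-back to every component of $D$.
\end{pro}

\begin{proof}
We shall use two facts. A $\tau$-invariant holomorphic $1$-form or
$2$-form on $Y$ descends to $\gp^2$, so it is zero. A holomorphic
$1$-form $\beta$ with $\omega\wedge\beta=0$ vanishes on the general
fiber of $\psi$, so it is the pull-back of a holomorphic form on $T$.

Consider first the case $(2,2,\infty)$, and let $n_b=\infty$. The
divisor of $z\circ\psi$ is $\mu_bP$ for some divisor $P$. Since $\psi$
has connected fibers, $z\circ\psi$ is not a proper power, and $P$ has
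order exactly $\mu_b$ in ${\rm Pic}(Y)$. If $Y$ has no holomorphic
$1$-form other than zero, then ${\rm Pic}(Y)$ injects into
$H^2(Y,\gz)$, whose torsion is bounded by Lemma \ref{l3}. As $\mu_b$
tends to infinity, $Y$ eventually has a holomorphic $1$-form
$\omega'\neq0$. By the two facts above, it has the required
properties.

In the remaining cases $\psi_*:H_1(Y,\gz)\to H_1(T,\gz)$ is
surjective. Moreover, if $\beta$ is a holomorphic $1$-form with
$\tau^*\beta=\bar\zeta\beta$, then $\omega\wedge\beta$ is invariant.
Hence it is zero, and $\beta\in\gc\,\omega$.

In the case $(2,2,2,2)$ this shows that
$H^1(Y,\gz)=\psi^*H^1(T,\gz)$. Then the form
$\int_C\beta\wedge\gamma$ takes the value $\pm m$ on a basis,
contradicting Lemma \ref{l3}.

If $n\geq3$, it shows that $\beta=0$. Thus every class in the
$\zeta$-eigenspace of $H^1(Y,\gc)$ is represented by a holomorphic
form. Set
$$M=\Big\{\beta\in H^1(Y,\Lambda)\ \Big|\ \tau^*\beta=\zeta\beta,\
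\int_D\beta\wedge\bar\beta=0\Big\}.$$
The last condition means that $\beta$ pulls back to zero on each
component of $D$. So $M$ is a $\Lambda$-module containing $\omega$. If
it has rank one, then $M=\Lambda\omega$, because the periods of
$\omega$ generate $\Lambda$. In that case
$$\min_{0\neq\beta\in M}\Big|\int_C\beta\wedge\bar\beta\Big|
=m\,\Big|\int_T\eta\wedge\bar\eta\Big|,$$
and $m$ is determined by the topological data. Therefore $M$
eventually has rank at least two, and we take
$\omega'\in M\setminus\gc\,\omega$.
\end{proof}

\begin{rem}
When $n\geq 3$, the forms $\omega,\omega'$ give a generically finite
morphism $Y\to T\times T$, and the lift of $\cf$ is the pull-back of a
linear foliation. That Lins Neto's examples arise from linear
foliations was observed by McQuillan (see \cite{bru}). Painlev\'e
expected the question of algebraic integrability to reduce to one on
periods of abelian integrals. For this point of view see
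\cite[Sect.~1.2]{ps}, and compare also \cite{dec}.
\end{rem}

Set $\sigma=\omega\wedge\omega'$. Its $n$-th tensor power is
$\tau$-invariant, so it is a rational $n$-canonical form on $\gp^2$.
We denote by $\dv(\sigma)$ the divisor of that form divided by $n$; it
has degree $-3$. For $G\in\Delta$, put $\rho_G=1$ if $n\geq3$ and
$\theta_G\in\gz$, and $\rho_G=\{\theta_G\}$ otherwise.

\begin{lem}\label{l4}
There is an effective $\gq$-divisor $R$ on $\gp^2$ such that
$$\dv(\sigma)=\sum_{G\in\Delta}(\theta_G+\rho_G-1)\,G+R
\qquad\mbox{and}\qquad
\sum_{G\in\Delta}\rho_Gd_G+\deg R=d-1.$$
\end{lem}

\begin{proof}
Over the general point of a curve which is not in $\Delta$, the cover
is \'etale and $\sigma$ is holomorphic. At a general point of
$G\in\Delta$, take coordinates $(u,v)$ with $f-b=u^{m_G}$. Above it,
$Y$ has coordinates $(\tilde u,v)$ with $u=\tilde u^e$, where $e$ is
the denominator of $\theta_G$. There, $\omega$ is $u^{\theta_G-1}du$
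times a unit depending only on $u$.

Write $\omega'=\gamma_1\,d\tilde u+\gamma_2\,dv$. The Galois group
acts on $\omega$ and $\omega'$ through the same character. Looking at
the transformations $\tilde u\mapsto\xi\tilde u$, $\xi^e=1$, we see
that $\gamma_2$ is divisible by $\tilde u^{e\{\theta_G\}}$. If
$n\geq3$ and $\theta_G\in\gz$, then $\gamma_2$ is divisible by
$\tilde u=u$, because $\omega'$ pulls back to zero on $D$. In all
cases $\sigma$ is a holomorphic multiple of
$u^{\theta_G+\rho_G-1}du\wedge dv$. This proves the first equality.
The second one follows by taking degrees and using (\ref{weights}).
\end{proof}

\section{The genus in degrees two, three and four}\label{s4}

We can now prove our two theorems, beginning with the positive one.

\begin{teo}\label{t1}
For each $h\geq1$ there is a constant $c(h)$ with the following
property. Let $\cf$ be an algebraically integrable foliation of
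$\gp^2$ of degree $2$ and height at most $h$. Then at least one of the
following holds:
\begin{itemize}
\item[(a)] the degree of its first integral is at most $c(h)$;
\item[(b)] the normalization of its general invariant curve is an
elliptic curve isogenous to $\gc/\gz[e^{2\pi i/3}]$.
\end{itemize}
In particular, the genus of $\cf$ is bounded in terms of the analytic
types of its singularities.
\end{teo}

\begin{proof}
Otherwise there is an unbounded sequence of degree $2$, no member of
which satisfies (b). Pass to a subsequence as in Section \ref{s3} and
take a member for which $\omega'$ exists. We shall prove that it does
satisfy (b).

\smallskip
{\it The curves in $\Delta$.} Since $\sum\{\theta_G\}d_G$ is a
positive integer, Lemma \ref{l4} gives
$$\sum_{G\in\Delta}\{\theta_G\}d_G=1,\qquad R=0,\qquad
\rho_G=\{\theta_G\}\ \mbox{ for all }G\in\Delta.$$
If $n=2$, then (\ref{cover}) is a double plane branched along a conic.
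It is rational, which is incompatible with the existence of $\omega'$.
So $n\geq3$, and no $\theta_G$ with $G\in\Delta$ is an integer. Then
$\{\theta_G\}\geq1/n$ and, by (\ref{weights}),
$$n\geq\sum_{G\in\Delta}d_G=5+\sum_{G\in\Delta}\lfloor\theta_G\rfloor
d_G.$$
Hence $n=6$, and $\Delta$ consists of a line $\ell$ and of the
components of a reduced curve $Q$ not containing $\ell$. All the
components of $Q$ have $\theta_G=1/6$, and there are two
possibilities:
$$\mbox{(I)}\ \ \deg Q=4,\ \ \theta_\ell=\tfrac13;\qquad\qquad
\mbox{(II)}\ \ \deg Q=5,\ \ \theta_\ell=\tfrac76.$$
Moreover $\dv(\sigma)=-\frac13(2Q\pm\ell)$. Here and below, the upper
sign corresponds to (I) and the lower one to (II).

\smallskip
{\it A formula for the genus.} Let $E$ be a prime exceptional divisor
over $\gp^2$. Denote by $A(E)$ its log discrepancy, that is, one plus
its coefficient in the relative canonical divisor. Put
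$$\mu={\rm ord}_E(Q),\qquad \lambda={\rm ord}_E(\ell),\qquad
a(E)=A(E)-\tfrac13(2\mu\pm\lambda).$$
Along a divisor lying over $E$ with ramification index $e$, the form
$\sigma$ has order $e\,a(E)-1$. As $\sigma$ is holomorphic, $a(E)>0$.
Applied to the blow-up of one point, this shows that $Q$ has
multiplicity at most $3$ everywhere.

The strict transforms of $Q$ and $\ell$ lie in fibers of $f$. So the
genus $g$ of a general fiber $F$ satisfies
\begin{equation}\label{genus}
2g-2=K_X\cdot F=\sum_E\,(a(E)-1)\,E\cdot F,
\end{equation}
where $E$ runs over the $\pi$-exceptional curves which dominate
$\gp^1$. Fix one of them, lying over a point $p\in\gp^2$. The cover is
unramified over the general point of $E$. Hence $a(E)$ is a positive
integer and, by (\ref{cover}),
\begin{equation}\label{six}
\mu+\lambda\equiv0\pmod 6\quad\mbox{in case (II)}.
\end{equation}
We claim that $a(E)=1$. It is enough to see that $a(E)<2$.

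\smallskip
{\it Proof of the claim.} Let $p=p_1,p_2,\ldots,p_r$ be the infinitely
near points that must be blown up to create $E$, and consider the
surface obtained by blowing up only these points. The curves of $Y$
over $E$ dominate $T$, so they are not rational. A cyclic cover of
$\gp^1$ branched over at most two points has rational components.
Therefore $E$ meets the rest of the total transform of $Q+\ell$ in at
least three points. Call {\it free} the points of $E$ which are on no
other exceptional curve. The strict transform of $Q+\ell$ then
contains at least one free point of $E$ if $p_r$ is a satellite point,
at least two if it is not, and at least three if $r=1$.

Assume first that some $p_i$ is a satellite point. Then every branch
of $Q+\ell$ through a free point of $E$ is singular at $p$. Since $Q$
has multiplicity at most $3$, there is only one such branch, and so
$p_r$ is a satellite point. This branch has multiplicity
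$j\in\{2,3\}$, hence a single Puiseux pair $(j,q)$ with $q>j$ prime to
$j$, and $E$ is the last divisor of its minimal embedded resolution.
In suitable coordinates ${\rm ord}_E$ is the monomial valuation of
weights $(j,q)$. Thus $A(E)=j+q$ and $\mu\geq jq$, and $\lambda\leq q$
because $\ell$ is smooth. It follows that
$$a(E)\leq j+\tfrac13(4-2j)\,q.$$
For $j=3$ this is less than $2$. For $j=2$ it gives $a(E)\leq2$, with
equality only in case (II) with $\mu=2q$ and $\lambda=q$. Then
$\mu+\lambda$ is odd, contrary to (\ref{six}).

Assume now that no $p_i$ is a satellite point. Then $A(E)=1+r$,
$\lambda\leq r$, and $\mu$ is the sum of the multiplicities of $Q$ at
the points $p_i$. If $\mu\geq2r$, then $a(E)\leq1$. Suppose that
$\mu<2r$. Then $Q$ passes through at most one free point of $E$. So
$r\geq2$, the curve $Q$ passes through exactly one free point, and
$\ell$ passes through a different one. Therefore $\lambda=r\leq\mu$
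and, by Noether's formula, $\mu=(Q\cdot\ell)_p\leq5$. In case (I) we
get $a(E)\leq1$.

In case (II), the conditions $r\leq\mu<2r$, $\mu\leq5$ and (\ref{six})
force $r=\mu=\lambda=3$. To exclude this, take coordinates $(x,y)$ at
$p$ with $\ell=\{y=0\}$. As $\ell$ is invariant, locally
$\Omega=y\gamma_1\,dx+\gamma_2\,dy$ with $\gamma_1,\gamma_2$
holomorphic. In the chart $y=x^3v$, where $E=\{x=0\}$, this becomes
$$\Omega=x^2\big((xv\gamma_1+3v\gamma_2)\,dx+x\gamma_2\,dv\big).$$
The factor multiplying $\Omega$ in (\ref{omega}) has order
$-\frac56\mu+\frac16\lambda=-2$ along $E$. Hence $\omega$ pulls back
to zero on the curves over $E$. This is impossible, because they
dominate $T$. The claim is proved.

\smallskip
By (\ref{genus}), $g=1$. The curve $F$ is isomorphic to a general
fiber of $\psi$, on which $\omega'$ is non-zero and has periods in
$\Lambda=\gz[e^{2\pi i/3}]$. So (b) holds.
\end{proof}

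\begin{rem}
The proof does not give an explicit value for $c(h)$, since it relies
on subsequences and on Lemma \ref{l3}.
\end{rem}

We turn to the degrees $k\in\{3,4\}$, where Lemma \ref{l4} leaves room
for a non-zero divisor $R$. In affine coordinates, set
$$P=1-x^k-y^k,\qquad S=P^2-4x^ky^k.$$
The homogenization of $S$ is symmetric in the three variables, so that
\begin{equation}\label{decomp}
S=(1+x^k-y^k)^2-4x^k=(1-x^k+y^k)^2-4y^k.
\end{equation}
For $k=3$, the curve $S=0$ is a sextic with nine cusps. Its
decompositions (\ref{decomp}) are classical, and the use of such
decompositions to map cyclic multiple planes onto elliptic curves is
developed in \cite{cl} (see also \cite{kl}). For $\alpha\in\gc$, let
$\cf^k_\alpha$ be the foliation of $\gp^2$ defined by
$$\Omega_\alpha=(P+2\alpha x^{k-1}y)\,dx+(\alpha P+2xy^{k-1})\,dy.$$

\begin{teo}\label{t2}
Let $k\in\{3,4\}$, $\co_k=\gz[e^{2\pi i/k}]$ and
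$U=\{\alpha\in\gc\mid\alpha\neq0,\ \alpha^k\neq1\}$.
\begin{itemize}
\item[(a)] For $\alpha\in U$, the foliation $\cf^k_\alpha$ has degree
$k$. Its singularities are non-degenerate, and their analytic types do
not depend on $\alpha$.
\item[(b)] If $\alpha=b/a\in U$, with $a,b\in\co_k$ coprime, then
$\cf^k_\alpha$ has a rational first integral. Its degree $m$ and its
genus $g$ satisfy
$$2g-2=m\geq c\,(|a|^2+|b|^2),$$
where $c>0$ depends only on $k$.
\end{itemize}
In particular, the genus is unbounded in the family
$\{\cf^k_\alpha\}_{\alpha\in U}$.
\end{teo}

\begin{proof}
Put $n=6$ if $k=3$ and $n=4$ if $k=4$, so that
$\frac12+\frac1k+\frac1n=1$. Let $Y\to\gp^2$ be a smooth projective
model of the cover $w^n=S$. Let $T$ be the elliptic curve
$v^2=4u^k+1$, with the holomorphic form $\eta=du/v$. It has complex
multiplication by $\co_k$. By (\ref{decomp}), the formulas
$$\varphi_1=\Big(\frac{x}{w^{n/k}},\frac{1+x^k-y^k}{w^{n/2}}\Big),
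\qquad
\varphi_2=\Big(\frac{y}{w^{n/k}},\frac{1-x^k+y^k}{w^{n/2}}\Big)$$
define rational maps, hence morphisms, from $Y$ to $T$. A direct
computation gives
$$\varphi_1^*\eta=\frac{P\,dx+2xy^{k-1}\,dy}{w^{n-1}},\qquad
\varphi_2^*\eta=\frac{2x^{k-1}y\,dx+P\,dy}{w^{n-1}}.$$
The exterior product of the two numerators is $S\,dx\wedge dy$. So
$(\varphi_1,\varphi_2):Y\to T\times T$ is generically finite, of some
degree $\delta$, and the affine zeros of $\Omega_\alpha$ lie on $S=0$.
Moreover the form
$$S^{1/n-1}\Omega_\alpha=\varphi_1^*\eta+\alpha\,\varphi_2^*\eta$$
is closed, and therefore the curve $S=0$ is invariant.

(a) Let $\alpha\in U$. The affine zeros of $\Omega_\alpha$ satisfy
$xy(\alpha^2x^{k-2}-y^{k-2})=0$. They are the $2k$ points $xy=P=0$ and
the $k(k-2)$ points
\begin{equation}\label{saddles}
y=\kappa x,\qquad\kappa^{k-2}=\alpha^2,\qquad(1-\alpha\kappa)^2x^k=1;
\end{equation}
notice that $\alpha\kappa\neq1$ because $\alpha^k\neq1$. Contracting
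the part of top degree of $\Omega_\alpha$ with the radial vector field
gives $(x^k-y^k)(\alpha y-x)$. Hence $\cf^k_\alpha$ has degree $k$,
and the line at infinity is invariant and contains $k+1$ distinct
singular points. We have found $k^2+k+1$ singular points. This is the
total Milnor number in degree $k$, so all of them are non-degenerate.
They are of three kinds.

The first kind consists of the points $xy=P=0$ and the points
$x^k=y^k$ at infinity. At these $3k$ points the curve $S=0$ has the
local equation $v^2=u^k$. The vector fields tangent to it are
generated by $2u\partial_u+kv\partial_v$ and
$2v\partial_u+ku^{k-1}\partial_v$, so the eigenvalues are in the ratio
$2:k$. The singularity is linearizable by the Poincar\'e--Dulac
theorem: for $k=3$ there is no resonance, and for $k=4$ there are two
separatrices, whereas the non-linearizable normal form has only one.
Thus there is a local first integral $v^2/u^3$ if $k=3$, and $v/u^2$
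if $k=4$.

The second kind consists of the points (\ref{saddles}). The curve
$S=0$ is smooth there, being the preimage of a smooth conic by
$(x,y)\mapsto(x^k,y^k)$. Integrating term by term, the closed form
$S^{1/n-1}\Omega_\alpha$ has a local primitive $S^{1/n}\gamma$, with
$\gamma$ holomorphic. So $\Omega_\alpha=\frac1n\gamma\,dS+S\,d\gamma$.
Since this form has a non-degenerate zero, $(S,\gamma)$ are
coordinates centered at the point, and $S\gamma^n$ is a first
integral.

The last singular point is the point $x=\alpha y$ at infinity. It is
not on $S=0$. Since $k+2=2k(1-1/n)$, the form $S^{1/n-1}\Omega_\alpha$
has neither a zero nor a pole along the line at infinity. So the
foliation is defined near this point by a closed holomorphic form with
a non-degenerate zero, and it has a first integral $uv$ by the Morse
lemma. This proves (a).

(b) The morphism $\psi=a\varphi_1+b\varphi_2:Y\to T$ satisfies
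$\psi^*\eta=aS^{1/n-1}\Omega_\alpha$. Hence the leaves of
$\cf^k_\alpha$ are algebraic, and there is a rational first integral
\cite{jou}.

The degree of $\psi$ on the preimage $C$ of a general line is
$$q(a,b)=\int_C\psi^*\eta\wedge\overline{\psi^*\eta}\ \Big/
\int_T\eta\wedge\bar\eta.$$
This is a Hermitian form in $(a,b)$ which does not depend on the line.
It is positive definite on $\gc^2$, since a non-zero $1$-form cannot
vanish on the preimages of all the general lines. As $a$ and $b$ are
coprime, the map $(z_1,z_2)\mapsto az_1+bz_2$ has connected fibers on
$T\times T$. So a general fiber of $\psi$ has at most $\delta$
components. Each of them maps onto a general invariant curve with
degree at most $n$. Therefore $q(a,b)\leq n\delta m$, which is the
required lower bound for $m$.

Finally, a general invariant curve passes only through singular points
of the first kind. Let $r$ be its total number of branches at these
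points. It meets $S=0$ nowhere else and, by the local first integrals
above, each branch meets $S=0$ with multiplicity $n$. B\'ezout's
theorem gives $nr=2km$, that is, $r=(k-2)m$. The foliation induces on
the normalization of the curve a section of its tangent bundle twisted
by $\co(k-1)$. This section has one simple zero for each of the $r$
branches, and no other zero. Hence $2-2g+(k-1)m=r$, and so $2g-2=m$.
\end{proof}

For every $d\geq5$, the Main Theorem of \cite{ln} provides a family of
foliations of degree $d$, with non-degenerate singularities of fixed
analytic type, containing algebraically integrable members of
arbitrarily large genus. Together with Theorems \ref{t1} and \ref{t2},
it gives the complete answer.

\begin{cor}
Problem \ref{prob1} has an affirmative answer if and only if $d\leq2$.
The same is true if only foliations with non-degenerate singularities
are considered.
\end{cor}

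\begin{thebibliography}{99}

\bibitem{bru} M. Brunella, {\it Birational geometry of foliations},
IMPA Monographs 1, Springer, 2015.

\bibitem{cl} J. I. Cogolludo-Agust\'{\i}n and A. Libgober,
Mordell--Weil groups of elliptic threefolds and the Alexander module
of plane curves, {\it J. Reine Angew. Math.} 697 (2014), 15--55.

\bibitem{gm} C. Galindo and F. Monserrat, The Poincar\'e problem,
algebraic integrability and dicritical divisors, {\it J. Differential
Equations} 256 (2014), 3614--3633.

\bibitem{gmmp} A. Guillot, L. G. Mendes, W. Mendson and L. Puchuri,
Explicit integration, birational models and symmetries of Lins Neto's
exceptional families of foliations, arXiv:2608.21954.

\bibitem{jou} J.-P. Jouanolou, {\it \'Equations de Pfaff
alg\'ebriques}, Lecture Notes in Math. 708, Springer, 1979.

\bibitem{kl} R. Kloosterman, Mordell--Weil lattices and toric
decompositions of plane curves, {\it Math. Ann.} 367 (2017), 755--783.

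\bibitem{ln} A. Lins Neto, Some examples for the Poincar\'e and
Painlev\'e problems, {\it Ann. Sci. \'Ecole Norm. Sup.} (4) 35 (2002),
231--266.

\bibitem{mo} A. Moriwaki, Relative Bogomolov's inequality and the cone
of positive divisors on the moduli space of stable curves, {\it J.
Amer. Math. Soc.} 11 (1998), 569--600.

\bibitem{pai} P. Painlev\'e, {\it Le\c{c}ons sur la th\'eorie
analytique des \'equations diff\'erentielles, profess\'ees \`a
Stockholm}, Hermann, Paris, 1897.

\bibitem{per} J. V. Pereira, On the Poincar\'e problem for foliations
of general type, {\it Math. Ann.} 323 (2002), 217--226.

\bibitem{ps} J. V. Pereira and R. Svaldi, Effective algebraic
integration in bounded genus, {\it Algebr. Geom.} 6 (2019), 454--485.

\bibitem{poi} H. Poincar\'e, Sur l'int\'egration alg\'ebrique des
\'equations diff\'erentielles du premier ordre et du premier degr\'e,
I and II, {\it Rend. Circ. Mat. Palermo} 5 (1891), 161--191, and 11
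(1897), 193--239.

\bibitem{sei} A. Seidenberg, Reduction of singularities of the
differential equation $A\,dy=B\,dx$, {\it Amer. J. Math.} 90 (1968),
248--269.

\bibitem{zh} S. Zhang, Admissible pairing on a curve, {\it Invent.
Math.} 112 (1993), 171--193.

\bibitem{dec} {\it The Poincar\'e problem for rational first
integrals}, preprint (2026), arXiv:2612.32200.

\end{thebibliography}

\end{document}
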